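\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large Deviations from Arbitrary Initial Conditions]{Large Deviation Principle for Interacting Brownian Motions from Arbitrary Initial Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian motions on the circle which reflect off each other and exchange labels at rate $\lambda_NN$ along their collision local times. We prove that the empirical process satisfies the large deviation principle if and only if the initial empirical density does. This was known for constant $\lambda_N$ and independent initial positions with a bounded density. Our result allows singular and atomic profiles, covers every limit $\lambda_N\to\lambda\in[0,\infty]$, and gives the rate function explicitly.
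\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Outline}

\subsection{Introduction}

The hydrodynamic limit of a particle system does not say how individual particles move. In equilibrium this question goes back to Kipnis and Varadhan \cite{KV}. Out of equilibrium a natural object is the \emph{empirical process}
\[
R_N=\frac1N\sum_{i=1}^N\delta_{x_i(\cdot)} .
\]
For the symmetric simple exclusion process, Rezakhanlou \cite{R} proved its law of large numbers. Quastel, Rezakhanlou and Varadhan \cite{QRV} proved the large deviation principle (LDP) by taking a projective limit of LDPs for densities of colored particles. Related large deviation results in one dimension concern the colored densities of the stirring process \cite{CRW}, the trajectories of the interchange process on a different scale \cite{KoV}, and the density of Brownian hard rods \cite{GNP}.

We study the locally interacting Brownian motions of Grigorescu, who found the scaling limit of a tagged particle \cite{G1} and gave a sufficient condition for its uniqueness when the initial profile is singular \cite{G2}. The closest work to ours is that of Seo \cite{S}. Following the route of \cite{QRV}, he proved the LDP for $R_N$ when the interaction parameter is fixed and the initial positions are i.i.d.\ with a bounded density. He remarks that his proof adapts to some other initial laws, but that boundedness of the profile is essential to it. Also, only paths of finite initial entropy have finite rate in \cite{S}.

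The purpose of this paper is to remove all restrictions on the initial condition. For example, all particles may start from one point. We also allow the interaction parameter to vary with $N$, from the single-file regime to the independent one. The proof works directly on path space and does not use the LDP of \cite{S}.

\subsection{Interacting Diffusion with Local Interaction}

Let $\T=\R/\Z$, $T>0$, $N\ge3$ and $\lambda_N\in(0,\infty)$. Throughout,
\[
\lambda_N\to\lambda\in[0,\infty],\qquad \ell_N=1/\lambda_N,\qquad \ell=1/\lambda .
\]

\subsubsection{Definition of Particle System}
Let $Y_1,\dots,Y_N$ be independent Brownian motions on $\R$ with $0\le Y_1(0)\le\dots\le Y_N(0)<1$. Let $(X_k(t))_{k\in\Z}$ be the nondecreasing enumeration of the points $Y_j(t)+n$, $n\in\Z$, normalized by $\sum_{k=1}^NX_k=\sum_jY_j$. Then $X_{k+N}=X_k+1$, and $X$ is the usual system of reflecting Brownian motions:
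\[
dX_k=dB_k+dL_{k-1}-dL_k .
\]
Here $B_k$ and $L_k$ are indexed by $\Z/N\Z$, the $B_k$ are independent Brownian motions, and $L_k$ is continuous and increases only when $X_k=X_{k+1}$.

Given $Y$, let $J_k$ be independent Poisson processes with intensities $\lambda_NN\,dL_k$, and put $\tilde J_k=J_k-\lambda_NNL_k$. Particle $i$ has a rank $\sigma_i(t)\in\Z$, with $\sigma_i(0)=i$. Write $i(k)$ for the particle whose rank is $k$ modulo $N$. When $J_k$ jumps, the rank of $i(k)$ increases by one and that of $i(k+1)$ decreases by one. The position $x_i=X_{\sigma_i}$ is continuous, and
\[
dx_i=dW_i+dL_{\sigma_i-1}-dL_{\sigma_i},\qquad dW_i=dB_{\sigma_i}.
\]
Modulo $1$ this is the process of \cite{G1,S}. We write $\PP_N$ for the underlying probability, $\mu^N(t)=\frac1N\sum_i\delta_{x_i(t)}\in\mathscr M_1(\T)$, and regard $R_N$ as an element of $\mathscr M_1(C([0,T],\T))$. These spaces carry the weak topology. The law of $R_N$ depends on the initial configuration only through $\mu^N(0)$.

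\subsubsection{Local Times and Martingales}
For $i\ne j$ let $A_{ij}(t)=\sum_k\int_0^t\one\{\{i(k),i(k+1)\}=\{i,j\}\}\,dL_k$ be the collision time of $i$ and $j$. Put
\[
A_i=\frac1N\sum_{j\ne i}A_{ij},\qquad A=\frac1N\sum_iA_i=\frac2{N^2}\sum_kL_k .
\]
We use the following form of the martingales of Grigorescu \cite{G1}:
\begin{equation}\label{z}
z_i=x_i+\frac{\ell_N}{N}\sigma_i,\qquad
dz_i=dW_i+\frac{\ell_N}N\bigl(d\tilde J_{\sigma_i(t-)}-d\tilde J_{\sigma_i(t-)-1}\bigr),\qquad
\langle z_i\rangle_t=t+\ell_NA_i(t).
\end{equation}

\subsection{Main Results}

\subsubsection{Rate Function}
Let $Q\in\mathscr M_1(C([0,T],\T))$, with initial marginal $Q_0$. Lift the canonical path to a real path $x(\cdot)$ with $x(0)\in[0,1)$. Call $Q$ \emph{regular} if $E^Q\sup_t|x(t)|<\infty$, the marginal at each $t>0$ has a density $\rho(t,\cdot)$, and $\rho\in L^2([0,T]\times\T)$. For such $Q$ put
\begin{equation}\label{F}
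m(t)=E^Qx(t),\qquad F(t,y)=1+E^Q\lfloor y-x(t)\rfloor .
\end{equation}
Thus $\partial_yF=\rho$, and $F(t,x(t))$ is the macroscopic rank of the particle. The function $F(t,\cdot)$ is determined by the marginal and $m(t)$. For a process $h$ we write
\[
\bar h_t=E^Q[\,h_t\mid x(t)\bmod 1\,],
\]
and regard $\bar h$ also as a function on $[0,T]\times\T$. We shall meet the equations
\begin{equation}\label{FP}
\partial_t\rho=\tfrac12\partial_x^2\rho-\partial_x(v\rho),\qquad m(t)=m(0)+\int_0^t\!\!\int_\T v\rho\,dx\,ds,
\end{equation}
the first in the weak sense. Together they determine $v\rho$.

\begin{defn}\label{def}
(a) Let $0<\lambda\le\infty$. For regular $Q$ put
\[
a=1+\ell\rho,\qquad z(t)=x(t)+\ell F(t,x(t))\quad(t>0).
\]
Suppose that $z$ extends continuously to $t=0$, and that in its own filtration $z-\int_0^\cdot\beta_s\,ds$ is a martingale with quadratic variation $\int_0^\cdot a(s,x(s))\,ds$, where $\beta$ is predictable and $E^Q\int_0^T|\beta_t|\,dt<\infty$. Then
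\begin{equation}\label{rate}
\mathscr I(Q)=\frac12E^Q\int_0^T\Bigl[\bar\beta_t^{\,2}+\frac{(\beta_t-\bar\beta_t)^2}{a(t,x(t))}\Bigr]dt .
\end{equation}

(b) Let $\lambda=0$. If $Q$ is regular, $F(t,x(t))$ is almost surely constant on $(0,T]$, and \eqref{FP} holds for some $v$, then $\mathscr I(Q)=\frac12\int_0^T\!\int_\T v^2\rho\,dx\,dt$.

In all other cases $\mathscr I(Q)=\infty$.
\end{defn}

Cutting the circle at another point changes $F$ by a constant and $z$ by a function of $x(0)$, and leaves $\mathscr I$ unchanged.

\subsubsection{Large Deviation Theory of Empirical Process}
All LDPs below have speed $N$.

\begin{thm}\label{main}
Let $\lambda\in[0,\infty]$. Suppose that the initial configurations are deterministic and $\mu^N(0)\to\mu$, where $\mu$ is any probability measure on $\T$. Then $R_N$ satisfies the LDP with the good rate function equal to $\mathscr I(Q)$ if $Q_0=\mu$ and to $\infty$ otherwise.
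\end{thm}

\begin{thm}\label{iff}
Let $\lambda\in[0,\infty]$, and let the initial configurations be random and independent of the driving noise. Then $R_N$ satisfies an LDP with a good rate function if and only if $\mu^N(0)$ does. If $I_{init}$ is the rate function of $\mu^N(0)$, that of $R_N$ is $I_{init}(Q_0)+\mathscr I(Q)$.
\end{thm}

\begin{rem}
For i.i.d.\ positions with any law $\nu$, Theorem \ref{iff} applies with the relative entropy $I_{init}=H(\cdot|\nu)$. The case where $\nu$ has a bounded density and $\lambda_N\equiv\lambda$ is the theorem of \cite{S}. The two terms of \eqref{rate} correspond to the cost of the density and to the relative entropy term in his rate function. For $\lambda=\infty$, \eqref{rate} is the entropy relative to Brownian motion. If $\mu$ has atoms and $0<\lambda<\infty$, then $z(0)$ is not a function of $x(0)$: it also records the rank of the particle inside its atom.
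\end{rem}

Section 2 proves a replacement lemma for the local times. Such a lemma was obtained in \cite{S} by Dirichlet form estimates. We need it uniformly over all weights on the particles and at a vanishing spatial scale, and we derive it from a forward--backward martingale decomposition in the manner of Lyons and Zheng \cite{LZ}. Section 3 gives compactness.

Section 4 proves the two bounds for $\lambda>0$. Two observations replace the assumptions on the initial profile. First, $\log(1+\ell\rho)$ satisfies an energy estimate that does not involve the initial measure. This makes the diffusion equation for $z$ well posed. Second, an arbitrary drift of finite cost can be approximated without changing the density, by letting a small reserve of particles absorb the error. Section 5 treats $\lambda=0$ and completes the proofs.

\section{Super-exponential Estimates}

Until Section \ref{sec:random} we are in the setting of Theorem \ref{main}. After a rotation we may assume $\mu(\{0\})=0$. Until Section 5 we also assume $\lambda>0$, so that $\ell_N$ is bounded. A \emph{rational time} is a rational multiple of $T$, and $c$ denotes constants independent of $N$.

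\subsection{Replacement Lemma}

Fix $C>0$. We shall meet countably many inequalities, each of which fails with probability at most $2e^{-CN}$ for all large $N$. We call them \emph{level-$C$ inequalities}; their auxiliary parameters are always rational. Let $\mathbf G_N(C)$ be the event that the first $n_N$ of them hold, where $n_N\to\infty$ so slowly that
\begin{equation}\label{good}
\PP_N(\mathbf G_N(C)^c)\le2Ne^{-CN}.
\end{equation}
We remove from $\mathbf G_N(C)$ the null set on which one of the countably many almost sure identities used below fails. A sequence of outcomes in $\mathbf G_N(C)$, with $N$ running through an infinite set, is called \emph{$C$-tame}. Along a tame sequence every level-$C$ inequality holds eventually, so we can argue deterministically.

For $\epsilon<\frac12$ let $\phi_\epsilon(x)=\epsilon^{-1}(1-|x|/\epsilon)_+$ on $\T$, and put
\[
D_N(\epsilon)=\sup_{t\le T}\ \max_{g,h\in[-1,1]^N}\Bigl|\frac1{N^2}\sum_{i\ne j}g_ih_j\Bigl(A_{ij}(t)-\int_0^t\phi_\epsilon(x_i-x_j)\,ds\Bigr)\Bigr| .
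\]

\begin{thm}[Replacement Lemma]\label{repl}
Along every tame sequence, $A(T)$ is bounded,
\[
\lim_{n\to\infty}\limsup_ND_N(1/n)=0\qquad\text{and}\qquad\lim_ND_N(N^{-1/2})=0 .
\]
\end{thm}

\subsection{Preliminary Estimates}

\subsubsection{Exponential Martingales}
For bounded predictable $p_k,q_k$ put
\begin{equation}\label{MV}
M=\sum_k\int p_k\,dB_k+\frac{\ell_N}N\sum_k\int q_k\,d\tilde J_k,\qquad
V=\sum_k\int p_k^2\,dt+\frac{\ell_N}N\sum_k\int q_k^2\,dL_k .
\end{equation}
Since $e^s-1-s\le\frac12s^2e^{|s|}$, the process
\begin{equation}\label{exp}
\exp\bigl(M-\tfrac12e^{\ell_N\|q\|_\infty/N}V\bigr)
\end{equation}
is a supermartingale. In particular, if $\ell_N\|q\|_\infty\le N/2$, then
\begin{equation}\label{max}
\PP_N\bigl(\sup\nolimits_t(M_t-V_t)\ge R\bigr)\le e^{-R}.
\end{equation}

\subsubsection{Unlabeled System}
Let $\Pi^N=\frac1N\sum_j\delta_{Y_j}$, and let $\mathbf W_\mu$ be Wiener measure on real paths with initial law $\mu$, viewed on $[0,1)$. By \cite[Theorem 3.5]{DG}, $\Pi^N$ satisfies the LDP with the good rate function equal to $H(\Pi|\mathbf W_\mu)$ if $\Pi_0=\mu$ and to $\infty$ otherwise. Let $\mathscr K_C$ be its level set. By this and Gaussian integrability,
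\begin{equation}\label{free}
\operatorname{dist}(\Pi^N,\mathscr K_C)\le\frac1n,\qquad\frac1N\sum_j\sup_t|Y_j(t)-Y_j(0)|^2\le c(1+C)
\end{equation}
are level-$C$ inequalities. Put
\[
m^N(t)=\frac1N\sum_jY_j(t),\qquad F^N(t,y)=1+\frac1N\sum_j\lfloor y-Y_j(t)\rfloor=\frac1N\max\{k:X_k(t)\le y\}.
\]
Since $\sum_i\sigma_i$ is conserved, also $m^N=\frac1N\sum_ix_i$.

\begin{lem}\label{unl}
Every $C$-tame sequence has a subsequence along which $\Pi^N\to\Pi\in\mathscr K_C$. Let $\mu_t$ be the marginals of $\Pi$ modulo $1$, and define $m,F$ from $\Pi$ as in \eqref{F}. Then:
\begin{enumerate}
\item $\mu^N(t)\to\mu_t$ and $m^N(t)\to m(t)$ uniformly in $t$;
\item if $t_N\to t$, then $F^N(t_N,\cdot)\to F(t,\cdot)$ at continuity points;
\item $\mu_t$ has a density $\rho(t,\cdot)$ for $t>0$, and \eqref{FP} holds with $\iint v^2\rho\le2C$.
\end{enumerate}
\end{lem}

\begin{proof}
Compactness, (1) and (2) follow from \eqref{free}. The densities exist because $\Pi\ll\mathbf W_\mu$. By Girsanov's theorem, under $\Pi$ the canonical path $Y$ is a Brownian motion with a drift $b$ satisfying $E^\Pi\int b^2dt=2H(\Pi|\mathbf W_\mu)$. Take $v=E^\Pi[b_t\mid Y(t)\bmod1]$.
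\end{proof}

The next estimate holds uniformly in the initial measure.

\begin{lem}\label{energy}
Let $\rho(t,\cdot)$, $t>0$, be probability densities solving the first equation in \eqref{FP}, with $\iint v^2\rho<\infty$. Let $0<\ell<\infty$ and $a=1+\ell\rho$. There is $K\in L^1(0,T)$ such that for almost every $t$, $a(t,\cdot)$ is continuous and
\[
\int_\T(\partial_x\log a)^2dx\le K(t),\qquad\|a(t,\cdot)\|_\infty\le c(1+K(t)).
\]
In particular $\int_0^T\|\rho(t,\cdot)\|_\infty dt<\infty$ and $\rho\in L^2$.
\end{lem}

\begin{proof}
Let $\rho^\epsilon,j^\epsilon$ be the convolutions of $\rho,v\rho$ with a heat kernel, and let $a^\epsilon=1+\ell\rho^\epsilon$. Since $\ell\rho^\epsilon\le(a^\epsilon)^2/4$,
\[
\frac d{dt}\int\log a^\epsilon=\frac12\int(\partial_x\log a^\epsilon)^2-\ell\int\frac{j^\epsilon}{a^\epsilon}\,\partial_x\log a^\epsilon
\ge\frac14\int(\partial_x\log a^\epsilon)^2-\frac\ell4\int\frac{(j^\epsilon)^2}{\rho^\epsilon}.
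\]
We have $0\le\int\log a^\epsilon\le\ell$, and $\int(j^\epsilon)^2/\rho^\epsilon\le\int v^2\rho$ by Jensen's inequality. Hence $\iint(\partial_x\log a^\epsilon)^2\le\ell(4+\iint v^2\rho)$. By Fatou's lemma, $K(t)=\liminf_\epsilon\int(\partial_x\log a^\epsilon)^2dx$ is integrable, and weak compactness in $H^1(\T)$ gives the first bound. The Cauchy--Schwarz inequality gives, for $x<x'\le x+1$,
\begin{equation}\label{holder}
\bigl|\sqrt{a(t,x')}-\sqrt{a(t,x)}\bigr|\le\tfrac12K(t)^{1/2}\Bigl(\int_x^{x'}a(t,y)\,dy\Bigr)^{1/2}.
\end{equation}
Since $\int_\T a=1+\ell$, the second bound follows.
\end{proof}

\subsection{Proof of Replacement Lemma}

\emph{Step 1: It\^o's formula.} Let $f$ be the periodic extension of $\frac\epsilon6(1-|x|/\epsilon)_+^3$. Its restriction to $[n,n+1]$ is $C^2$ with second derivative $\phi_\epsilon$. Its first derivative is $-\frac12$ at $n$ and $\frac12$ at $n+1$. If $nN<\sigma_i-\sigma_j<(n+1)N$, then $x_i-x_j\in[n,n+1]$, and we let $w_{ij}$ be the derivative of this restriction at $x_i-x_j$. Then $w_{ji}=-w_{ij}$ and $|w_{ij}|\le\frac12$. Moreover $w_{ij}$ does not jump when $i$ or $j$ exchanges rank with a third particle.

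Apply It\^o's formula to $f(x_i-x_j)$ between successive exchanges of $i$ and $j$. Their mutual collisions contribute $-dA_{ij}$. Multiply by $g_ih_j$, sum, and put $\gamma_{ij}=g_ih_j+g_jh_i$. This gives
\begin{equation}\label{ito}
\frac1{N^2}\sum_{i\ne j}g_ih_j\Bigl(A_{ij}(t)-\int_0^t\phi_\epsilon(x_i-x_j)ds\Bigr)
=\mathrm{err}+\frac1N\sum_i\int_0^tp_i\,dW_i+\frac1N\sum_k\int_0^tq_k\,dL_k,
\end{equation}
where $|\mathrm{err}|\le\epsilon$ and, with $i=i(k)$ and $i'=i(k+1)$ in the second formula,
\[
p_i=\frac1N\sum_{j\ne i}\gamma_{ij}w_{ij},\qquad q_k=\frac1N\sum_{j\ne i,i'}(\gamma_{i'j}w_{i'j}-\gamma_{ij}w_{ij}).
\]
Let $\kappa_\epsilon(t)=\max_y\mu^N(t)([y-\epsilon,y+\epsilon])$. Then $|p_i|\le\kappa_\epsilon$ and $|q_k|\le2\kappa_\epsilon$.

\emph{Step 2: total local time.} If $g=h\equiv1$, then $q_k=0$ whenever $X_k=X_{k+1}$. Therefore
\begin{equation}\label{Abound}
A(t)\le\epsilon+\frac t\epsilon+\frac1N\sum_i\int_0^tp_i\,dW_i,\qquad|p_i|\le1 .
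\end{equation}
By \eqref{max}, for $s>0$ the statement
\begin{equation}\label{Alevel}
A(t)\le\epsilon+t/\epsilon+C/s+st\quad\text{for all }t
\end{equation}
is a level-$C$ inequality. So along a tame sequence $A(T)$ is bounded and $\lim_{\eta\to0}\limsup_NA(\eta)=0$. This step does not use the boundedness of $\ell_N$.

\emph{Step 3: time reversal.} At a jump of $J_k$ the particles $i$ and $i'$ trade places, so $q_k(t)=-q_k(t-)$. Consequently
\[
-2\sum_k\int q_k\,dL_k=\frac{\ell_N}N\sum_k\int q_k(t-)\,d\tilde J_k+\frac{\ell_N}N\sum_k\int q_k(t)\,d\tilde J_k .
\]
By bilinearity it suffices to consider the $4^N$ pairs $g,h\in\{\pm1\}^N$. For each pair, \eqref{max} applies to the Brownian integral in \eqref{ito} and to the first sum on the right.

For the second sum, condition on $Y$ and rename the particles by their ranks modulo $N$ at time $T$. This only permutes the coordinates of $g$ and $h$, so the maximum over $g,h$ is unaffected. With the new names, $q_k(t)$ is determined by the jumps in $(t,T]$ and is predictable in reversed time. The reversed $J_k$ are again independent Poisson processes. So \eqref{max} applies to the integrals over $(t,T]$, and the integral over $[0,t]$ is a difference of two of them.

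Apply \eqref{max} to $s$ times each of the three martingales, with $R=(C+2)N$. As $4<e^2$, a union bound shows that
\begin{equation}\label{Dlevel}
D_N(\epsilon)\le\epsilon+c\Bigl[\frac{C+2}s+s\int_0^T\kappa_\epsilon^2\,(dt+\ell_N\,dA)\Bigr]
\end{equation}
is a level-$C$ inequality for every $s>0$, both for $\epsilon=1/n$ and for $\epsilon=N^{-1/2}$.

\emph{Step 4: conclusion.} It suffices to argue along a subsequence as in Lemma \ref{unl}. The measures $\mu_t$, $t>0$, have no atoms, and $\mu^N(t)\to\mu_t$ uniformly. By compactness,
\[
\lim_{\epsilon\to0}\limsup_N\sup_{t\ge\eta}\kappa_\epsilon(t)=0\qquad\text{for every }\eta>0 .
\]
The interval $[0,\eta]$ contributes at most $\eta+\ell_NA(\eta)$ to the integral in \eqref{Dlevel}. By Step 2 the integral therefore vanishes as $N\to\infty$ and then $\epsilon\to0$. Since $\kappa_\epsilon$ is monotone in $\epsilon$, it also vanishes for $\epsilon=N^{-1/2}$. Now let $s\to\infty$. \qed

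\section{Exponential Tightness}

Consider a tame sequence as in Lemma \ref{unl}, and put $a=1+\ell\rho$. Let $\Xi(t,z)$ be the unique $x$ such that
\[
z\in x+\ell\,[F(t,x-),F(t,x)].
\]
Define $\Xi^N$ in the same way from $\ell_N$ and $F^N$. These functions are nondecreasing and $1$-Lipschitz in $z$, and $x_i(t)=\Xi^N(t,z_i(t))$. By Lemma \ref{unl}(2), $\Xi$ is continuous and $\Xi^N\to\Xi$ locally uniformly.

For use in the lower bound, we give the particles arbitrary deterministic marks $e_i\in\{0,1\}$.

\begin{thm}\label{tight}
Along a further subsequence, $\frac1N\sum_i\delta_{(e_i,z_i)}$ converges weakly on $\{0,1\}\times D([0,T],\R)$ to a law $\hat Q$ carried by continuous paths. Put $x(t)=\Xi(t,z(t))$. Then:
\begin{enumerate}
\item $R_N$ converges to the law $Q$ of $x\bmod1$ under $\hat Q$, which has marginals $\mu_t$.
\item At each rational time, the empirical laws of $z_i(t)$ are uniformly integrable and $E^{\hat Q}x(t)=m(t)$.
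\item For rational $t$, the sums of squared increments of $z$ along rational partitions of $[0,t]$ converge in $\hat Q$-probability to $\int_0^ta(s,x(s))\,ds$ as the mesh tends to $0$.
\end{enumerate}
\end{thm}

\subsection{Modulus of Continuity}

\begin{lem}\label{strat}
For each $i$ let $\mathscr H_i$ be a set of $n$ bounded predictable processes, each satisfying $\ell_N\|h\|_\infty\le N/4$. With probability at least $1-e^{-CN}$,
\begin{equation}\label{stratineq}
\frac1N\sum_i\max_{h\in\mathscr H_i}\Bigl(\int_0^Th\,dz_i-2\int_0^Th^2\,d\langle z_i\rangle\Bigr)\le C+\log n .
\end{equation}
\end{lem}

\begin{proof}
For each choice of $h_i\in\mathscr H_i$, the sum $\sum_i\int h_i\,dz_i$ has the form \eqref{MV} with
\begin{equation}\label{pq}
p_k=h_{i(k)},\qquad q_k=h_{i(k)}-h_{i(k+1)},
\end{equation}
where the labels are those at time $t-$. Then $V\le2\sum_i\int h_i^2d\langle z_i\rangle$. Apply \eqref{max} to each of the $n^N$ choices.
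\end{proof}

The countably many instances of \eqref{stratineq} used below are level-$C$ inequalities.

\begin{proof}[Proof of compactness, (1) and (2) in Theorem \ref{tight}]
In $D_N(\epsilon)$ take $h\equiv1$ and choose the signs $g_i$ optimally. This gives
\begin{equation}\label{onebody}
\frac1N\sum_i\Bigl|A_i(t)-\int_0^t(\phi_\epsilon*\mu^N(s))(x_i(s))\,ds\Bigr|\le D_N(\epsilon)+\frac T{N\epsilon}.
\end{equation}
For fixed $\epsilon$ we have $\phi_\epsilon*\mu^N(s)\to\phi_\epsilon*\mu_s$ uniformly, and $\phi_\epsilon*\mu_s\le\|\rho(s,\cdot)\|_\infty$. Let $\Lambda(t)=\int_0^t\|a(s,\cdot)\|_\infty ds$. By Lemma \ref{energy} and Theorem \ref{repl}, $\Lambda(T)<\infty$ and, for $s<t$,
\begin{equation}\label{clock}
\frac1N\sum_i\bigl(\langle z_i\rangle_t-\langle z_i\rangle_s-\Lambda(t)+\Lambda(s)\bigr)_+\longrightarrow0 .
\end{equation}

Fix $\theta,\delta>0$. Take a rational partition $(t_l)$ with $n=O(1/\delta)$ intervals, on each of which $\Lambda$ increases by at most $\delta$. By \eqref{clock}, all the corresponding increments of $\langle z_i\rangle$ are at most $2\delta$, except for $o(N)$ particles.

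Let $\tau_{i,l}$ be the first time after $t_l$ at which $|z_i-z_i(t_l)|\ge\theta$. Let $\mathscr H_i$ consist of $0$ and the processes $\pm\frac\theta{8\delta}\one_{(t_l,\tau_{i,l}\wedge t_{l+1}]}$. If $i$ is not exceptional and $\tau_{i,l}\le t_{l+1}$ for some $l$, the maximum in \eqref{stratineq} is at least $\theta^2/(16\delta)$. The proportion of such particles is thus at most
\[
16\delta\theta^{-2}\bigl(C+\log(2n+1)\bigr),
\]
which tends to $0$ with $\delta$. Since the $z_i(0)$ are bounded, the empirical measures are relatively compact, and their limits are carried by continuous paths. Statement (1) follows from $\Xi^N\to\Xi$.

Next take $\mathscr H_i=\{0,\pm s\one_{(0,t]}\}$. With \eqref{clock} this gives
\[
\limsup_N\frac1N\sum_i\bigl(|z_i(t)-z_i(0)|-2s\Lambda(T)\bigr)_+\le\frac{C+\log3}s .
\]
Hence $z_i(t)$, and with it $x_i(t)$, is uniformly integrable. Since $\frac1N\sum_ix_i=m^N$, (2) follows.
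\end{proof}

\subsection{Limit of Local Times}

\begin{proof}[Proof of Theorem \ref{tight}(3)]
Write $[z_i]$ for the quadratic variation, including jumps. Then
\[
[z_i]-\langle z_i\rangle=(\ell_N/N)^2\int\bigl(d\tilde J_{\sigma_i(t-)}+d\tilde J_{\sigma_i(t-)-1}\bigr).
\]
Applying \eqref{max} with a union bound over $2^N$ signs, we get the level-$C$ inequalities
\[
\frac1N\sum_i\bigl|[z_i]_t-\langle z_i\rangle_t\bigr|\le\frac{C+1}s+\frac{c\,sA(T)}{N^2}.
\]
So the left side tends to $0$.

For a partition $\pi$ of $[0,t]$, the sum of squared increments is
\[
S_\pi(z_i)=[z_i]_t+2\int_0^t\Delta_i\,dz_i,\qquad\Delta_i(s)=z_i(s-)-z_i(t_l)\ \text{ for }s\in(t_l,t_{l+1}].
\]
Let $\Delta_i^\theta$ be $\Delta_i$ truncated to $[-\theta,\theta]$. Lemma \ref{strat} with $\mathscr H_i=\{\pm\Delta_i^\theta/\theta\}$ gives $\frac1N\sum_i|\int_0^t\Delta_i^\theta dz_i|\le c\theta$, with $c$ independent of $\pi$ and $\theta$. By compactness, the limiting proportion of particles for which the truncation is ever active tends to $0$ with the mesh. Hence
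\[
\lim_{|\pi|\to0}\limsup_N\frac1N\sum_i|S_\pi(z_i)-\langle z_i\rangle_t|\wedge1=0 .
\]
Insert \eqref{z} and \eqref{onebody}, let $N\to\infty$, and then let $\epsilon\to0$. Since $\phi_\epsilon*\rho\to\rho$ in $L^2$, this proves (3).
\end{proof}

A \emph{cylinder function} is a bounded continuous function of $e$ and of the values of $z$ at finitely many rational times. For such a function $G$ put $G_i=G(e_i,z_i)$ and
\[
\chi_N(y)=\sqrt N\,\one\{|y|\le1/(2\sqrt N)\},\qquad\rho^N_G(t,y)=\frac1N\sum_iG_i\,\chi_N(x_i(t)-y).
\]
Bars now denote conditional expectations under $\hat Q$.

\begin{prop}\label{two}
Along the subsequence of Theorem \ref{tight}, for cylinder functions $G,G'$ and $s<t$,
\[
\frac1{N^2}\sum_{i\ne j}G_iG'_j\bigl(A_{ij}(t)-A_{ij}(s)\bigr)\longrightarrow\int_s^t\!\!\int_\T\bar G\,\bar G'\rho^2 .
\]
Moreover $\rho_G^N\to\bar G\rho$ strongly in $L^2([0,T]\times\T)$.
\end{prop}

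\begin{proof}
The maximum in $D_N$ is over all weights, so it covers the weights $G_i,G'_j$. Replace $dA_{ij}$ by $\phi_\epsilon(x_i-x_j)\,dt$ with $\epsilon$ fixed. The resulting sum tends to $\int_s^t\!\int\bar G\rho\;\phi_\epsilon*(\bar G'\rho)$. Let $\epsilon\to0$ and use $\rho\in L^2$ to get the first claim.

Since $\chi_N*\chi_N=\phi_{N^{-1/2}}$, the second part of Theorem \ref{repl} gives
\[
\|\rho^N_G\|_2^2=\frac1{N^2}\sum_{i\ne j}G_iG_jA_{ij}(T)+o(1)\longrightarrow\|\bar G\rho\|_2^2 .
\]
The diagonal terms contribute $O(N^{-1/2})$. Weak convergence is clear, so the convergence is strong.
\end{proof}

\section{Empirical Process}

\subsection{Rate Function}

Let $\mathscr I(Q)<\infty$ and put $v=\bar\beta$. Define $\Xi$ from the function $F$ of $Q$, so that $x(t)=\Xi(t,z(t))$. We regard $a$ and $v$ also as functions of $(t,z)$, through $\Xi$.

\begin{lem}\label{fp}
The equations \eqref{FP} hold, and the law $\zeta$ of $z(0)$ is determined by $Q_0$.
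\end{lem}

\begin{proof}
For $\ell=0$ this is It\^o's formula, so let $\ell>0$. For $t>0$ the map $x\mapsto x+\ell F(t,x)$ is an increasing homeomorphism. Therefore
\[
\Gamma(t,z):=1+E^Q\Bigl\lfloor\frac{z-z(t)}{1+\ell}\Bigr\rfloor=F(t,\Xi(t,z))=\frac{z-\Xi(t,z)}\ell .
\]
Let $t\to0$. Since $z(0)\in[0,1+\ell]$, its distribution function on this interval is $(z-\Xi(0,z))/\ell$. This depends only on $Q_0$.

The density of $z(t)$ modulo $1+\ell$ is $r=\partial_z\Gamma=\rho/a$. It is bounded, $(1-\ell r)a=1$, and $ar,vr\in L^1(dt\,dz)$ on a period. Denote symmetric mollification in $z$ by a superscript $\epsilon$. It\^o's formula gives $\partial_t\Gamma^\epsilon=\frac12\partial_z(ar)^\epsilon-(vr)^\epsilon$. For smooth periodic $\psi$, since $\Xi^\epsilon=z-\ell\Gamma^\epsilon$,
\[
\frac d{dt}\int_0^{1+\ell}\psi(\Xi^\epsilon)\,dz=\ell\int_0^{1+\ell}\Bigl[\tfrac12\psi''(\Xi^\epsilon)(1-\ell r^\epsilon)(ar)^\epsilon+\psi'(\Xi^\epsilon)(vr)^\epsilon\Bigr]dz .
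\]
Integrate in time and let $\epsilon\to0$. The right side tends to $\ell\iint(\frac12\psi''+v\psi')\rho\,dx\,dt$, while $\int_0^{1+\ell}\psi(\Xi)\,dz=\int_\T\psi\,(1+\ell\rho)\,dx$. This is the first equation in \eqref{FP}.

Finally, let $x'$ be an independent copy of $x$. By symmetry, $E^QF(t,x(t))=1+E\lfloor x(t)-x'(t)\rfloor=\frac12$ for $t>0$. So $E^Qz(t)=m(t)+\ell/2$, which gives the second equation.
\end{proof}

Lemma \ref{energy} now applies, and $\int_0^T\|a(t,\cdot)\|_\infty dt<\infty$. We set $a=1$ on its exceptional null set of times.

Fix $\delta\in(0,1)$, and let $\Omega=\{0,1\}\times C([0,T],\R)$ with its canonical right-continuous filtration $(\mathscr F_t)$. Say that a law on $\Omega$ \emph{has drift $\beta$} if:
\begin{itemize}
\item $e$ and $z(0)$ are independent, $e=0$ with probability $\delta$, and $z(0)$ has law $\zeta$;
\item $z-\int\beta\,dt$ is a local martingale with quadratic variation $\int a\,dt$;
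\item $\int_0^T\beta^2/a\,dt<\infty$ almost surely.
\end{itemize}

\begin{lem}\label{girs}
There is a unique law $P^0$ with drift $0$. If $Q^1,Q^2$ have drifts $\beta^1,\beta^2$ and $\tau\le T$ is a stopping time, then
\[
H\bigl(Q^1|_{\mathscr F_\tau}\,\big|\,Q^2|_{\mathscr F_\tau}\bigr)=\frac12E^{Q^1}\int_0^\tau\frac{(\beta^1-\beta^2)^2}a\,dt
\]
whenever the right side is finite.
\end{lem}

\begin{proof}
For $\ell=0$ we have $a=1$, and this is Girsanov's theorem. Let $\ell>0$. Since $dz=a\,dx$, inequality \eqref{holder} and periodicity give
\[
\bigl|\sqrt{a(t,z)}-\sqrt{a(t,z')}\bigr|^2\le\tfrac14K(t)\,|z-z'| .
\]
Make the deterministic time change $ds=(1+K(t))\,dt$. The equation $dz=\sqrt a\,dW$ then has a bounded Borel coefficient which is uniformly $\frac12$-H\"older in space. Such an equation has a weak solution from every starting point \cite[Theorem 6.1.7]{SV}, and pathwise uniqueness holds \cite{YW}. So its martingale problem is well posed, also up to any stopping time \cite[Theorem 10.1.1]{SV}.

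Stop $Q^j$ when $\int(\beta^j)^2/a\,dt$ reaches $n$, and remove the drift by Girsanov's theorem. The result agrees with $P^0$ up to that time. Letting $n\to\infty$, we see that $Q^j\ll P^0$. Its density process is the stochastic exponential of $\int(\beta^j/a)\,dz$ as long as $\int(\beta^j)^2/a\,dt$ is finite. Dividing the two densities gives the formula.
\end{proof}

\subsection{Upper Bound}

An \emph{elementary process} is a finite sum of terms $G\one_{(s,t]}$, where $s<t$ are rational times and $G$ is a cylinder function that involves only times up to $s$. We write $h_i(t)=h(t,e_i,z_i)$. Fix a countable family $\mathscr E_0$ of such processes, with the property that every elementary process is a bounded pointwise limit of members of $\mathscr E_0$ built on the same intervals. Marks play no role in this subsection.

\begin{prop}\label{upper}
Every $C$-tame sequence has a subsequence along which $R_N\to Q$, where $Q_0=\mu$ and $\mathscr I(Q)\le C$.
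\end{prop}

\begin{proof}
Take the subsequence of Theorem \ref{tight}, and write $E$ for expectation under $\hat Q$. For $h\in\mathscr E_0$, use \eqref{exp} with \eqref{pq}. We obtain the level-$C$ inequality
\[
\frac1N\sum_i\int h_i\,dz_i-\frac{e^{2\ell_N\|h\|_\infty/N}}2\Bigl[\frac1N\sum_i\int h_i^2dt+\frac{\ell_N}{2N^2}\sum_{i\ne j}\int(h_i-h_j)^2dA_{ij}\Bigr]\le C .
\]
By Proposition \ref{two}, the bracket converges to
\[
\|h\|_*^2:=E\int_0^T\bigl[h^2+\ell\rho\,(h-\bar h)^2\bigr]dt=E\int_0^T\bigl[\bar h^2+a(h-\bar h)^2\bigr]dt .
\]
The first term converges by Theorem \ref{tight}(2). Thus $E\int h\,dz-\frac12\|h\|_*^2\le C$. By dominated convergence this holds for all elementary $h$, and by scaling $|E\int h\,dz|\le\sqrt{2C}\,\|h\|_*$.

The predictable processes with $\|h\|_*<\infty$ form a Hilbert space. Bounded processes are dense in it, by dominated convergence: the difference between $h$ and its truncation is a $1$-Lipschitz function of $h$, so its conditional variance is at most that of $h$. Elementary processes are then dense too, since $\|h\|_*^2\le E\int ah^2dt$ and $E\int a\,dt<\infty$.

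The Riesz theorem gives $\xi$ with $\|\xi\|_*^2\le2C$ such that, for all elementary $h$,
\[
E\int h\,dz=E\int h\beta\,dt,\qquad\beta:=\bar\xi+a(\xi-\bar\xi).
\]
So $E\int|\beta|\,dt<\infty$ and $z-\int\beta\,dt$ is a martingale. By Theorem \ref{tight}(3) its quadratic variation is $\int a\,dt$. In particular $\sup|z|$ and $\sup|x|$ are integrable, and $Ex(t)=m(t)$ for all $t$.

Hence $Q$ is regular, and its function \eqref{F} is $F$. For $t>0$, $F(t,\cdot)$ is continuous, so $z(t)=x(t)+\ell F(t,x(t))$. Finally $\bar\beta=\bar\xi$, whence $\mathscr I(Q)=\frac12\|\xi\|_*^2\le C$.
\end{proof}

Let $\mathscr C$ be closed and $0<C<\inf\{\mathscr I(Q):Q\in\mathscr C,\ Q_0=\mu\}$. By Proposition \ref{upper}, the event $\{R_N\in\mathscr C\}$ is disjoint from $\mathbf G_N(C)$ for large $N$. So \eqref{good} gives the large deviation upper bound.

\subsection{Lower Bound}

Fix $Q$ with $Q_0=\mu$ and $\mathscr I(Q)<\infty$. From now on $\rho,m,F,\Xi,a,v$ are those of $Q$, and $\mu_t$ are its marginals. Let $\delta$ be the reciprocal of an integer larger than $1$. Put $e_i=0$ if $\delta i$ is an integer, and $e_i=1$ otherwise.

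For an elementary $\xi$, let $\mathscr S(\xi)$ be the set of laws $Q'$ on $\Omega$ under which $x(t)=\Xi(t,z(t))$ has law $\mu_t$ modulo $1$ for all $t$, and which have drift
\[
v+a(\xi-\bar\xi).
\]
Here the bar is taken under $Q'$. The \emph{cost} of $Q'$ is
\[
\frac12\iint v^2\rho+\frac12E^{Q'}\int_0^Ta(\xi-\bar\xi)^2dt .
\]
We first perturb the particle system so that its limits lie in $\mathscr S(\xi)$. We then choose $\xi$ so that all of $\mathscr S(\xi)$ is close to $Q$.

\subsubsection{Perturbed Process}
We begin by regularizing $v$. Let $\mathsf p_t$ be the heat kernel on $\T$, and set
\[
\rho^n_t=n\int_{1/n}^{2/n}\mathsf p_{t\wedge\eta}*\mu_{(t-\eta)_+}\,d\eta,\qquad
j^n_t=n\int_{1/n}^{2/n}\one_{t>\eta}\,\mathsf p_\eta*(v\rho)_{t-\eta}\,d\eta,\qquad v^n=j^n/\rho^n .
\]
The function $v^n$ vanishes for $t\le1/n$, and it is continuous together with all its space derivatives. The pair $(\rho^n,v^n)$ solves the first equation in \eqref{FP} with initial measure $\mu$. Also $\rho^n_t\to\mu_t$ and $j^n\to v\rho$ weakly, and $\iint(v^n)^2\rho^n\le\iint v^2\rho$ by Jensen's inequality. Expanding the square, we get for continuous $\psi$
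\begin{equation}\label{vn}
\limsup_n\iint(v^n-\psi)^2\rho^n\le\iint(v-\psi)^2\rho .
\end{equation}

As in \cite{S}, we add a drift and bias the exchange rates. We center the drift by a local average, as is done in adaptive biasing methods \cite{JLR}. With $0/0=0$, put
\[
\hat\xi(t,y)=\frac{\sum_j\chi_N(x_j-y)\xi_j}{\sum_j\chi_N(x_j-y)},\qquad
\hat\xi_i=\int_\T\chi_N(x_i-y)\hat\xi(t,y)\,dy,\qquad b_i=v^n(t,x_i)+\xi_i-\hat\xi_i .
\]
For every $y$ we have $\sum_i\chi_N(x_i-y)(\xi_i-\hat\xi(t,y))=0$. Hence
\begin{equation}\label{cancel}
\Bigl|\frac1N\sum_i\psi(x_i)(\xi_i-\hat\xi_i)\Bigr|\le\|\psi'\|_\infty\|\xi\|_\infty N^{-1/2}.
\end{equation}

Let $\PP'_{N,n}$ be the Girsanov transform of $\PP_N$ under which $W_i$ has drift $b_i$ and $J_k$ has intensity
\[
\lambda_NN\,\omega_k\,dL_k,\qquad\omega_k=\exp\Bigl(\frac{\ell_N}N\bigl(\xi_{i(k)}-\xi_{i(k+1)}\bigr)\Bigr).
\]
It is a probability measure by the Novikov-type criterion of \cite{LM}. Indeed the integrands are bounded, and $A(T)$ has all exponential moments by \eqref{Abound}.

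Let $\psi$ solve $\partial_s\psi+\frac12\partial_x^2\psi+v^n\partial_x\psi=0$ on $[0,t]$ with smooth terminal data. In It\^o's formula for $\frac1N\sum_i\psi(s,x_i)$ the local times cancel. By \eqref{cancel}, $\mu^N(t)\to\rho_t^n\,dx$ in $\PP'_{N,n}$-probability. Likewise $m^N(t)\to m(0)+\int_0^t\!\int j^n$.

By a diagonal argument we may choose $n(N)\to\infty$ so that, with $\PP'_N=\PP'_{N,n(N)}$ and $v_N=v^{n(N)}$, the following hold in $\PP'_N$-probability:
\begin{equation}\label{diag}
\mu^N(t)\to\mu_t,\quad m^N(t)\to m(t),\quad
\Bigl(\frac1N\sum_i\int_0^T(v_N-\psi)^2(s,x_i)\,ds-\iint(v-\psi)^2\rho\Bigr)_+\to0 .
\end{equation}
Here $t$ is any rational time, and $\psi$ ranges over a countable set of smooth functions which contains $0$ and is dense in $C([0,T]\times\T)$.

\subsubsection{Limit Theory of Perturbed Process}

\begin{prop}\label{limit}
Let $\mathscr O$ be an open set containing the law of $x\bmod1$ under every $Q'\in\mathscr S(\xi)$. Suppose that every such $Q'$ has cost at most $c_*$. Then $\liminf_N\frac1N\log\PP_N(R_N\in\mathscr O)\ge-c_*$.
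\end{prop}

\begin{proof}
The logarithm of $d\PP'_N/d\PP_N$ is the sum of
\begin{align*}
S_N&=\frac12\sum_i\int b_i^2dt+\lambda_NN\sum_k\int(\omega_k\log\omega_k-\omega_k+1)\,dL_k\\
&=\frac12\sum_i\int b_i^2dt+(1+o(1))\frac{\ell_N}{4N}\sum_{i\ne j}\int(\xi_i-\xi_j)^2dA_{ij}
\end{align*}
and a $\PP'_N$-martingale whose bracket is at most $cS_N$. By \eqref{diag} and \eqref{Abound}, $A(T)$ and $S_N/N$ are tight under $\PP_N'$. So the martingale is $o(N)$ in probability. With \eqref{good} it follows that
\begin{equation}\label{tameP}
\lim_{C\to\infty}\limsup_N\PP'_N(\mathbf G_N(C)^c)=0 .
\end{equation}
It also suffices now to show, for each $\eta>0$, that
\begin{equation}\label{goal}
\PP'_N\bigl(R_N\in\mathscr O,\ S_N\le N(c_*+\eta)\bigr)\to1 .
\end{equation}

For $h\in\mathscr E_0$, formula \eqref{z} shows that
\begin{equation}\label{drift}
\frac1N\sum_i\int h_i\,dz_i-\frac1N\sum_i\int h_ib_i\,dt-\frac{\ell_N}{2N^2}\sum_{i\ne j}\int(h_i-h_j)(\xi_i-\xi_j)\,dA_{ij}\to0
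\end{equation}
in $\PP'_N$-probability. Indeed, up to an error $O(A(T)/N)$, the left side is a martingale with bracket $O((1+A(T))/N)$.

Suppose that \eqref{goal} fails. By \eqref{tameP} there is then a tame sequence of outcomes, outside the event in \eqref{goal}, along which the countably many limits \eqref{diag} and \eqref{drift} hold. Pass to a subsequence as in Theorem \ref{tight}, with limit $Q'$ on $\Omega$. By \eqref{diag}, its marginals and its functions $F,\Xi,a$ are those of $Q$. By the proof of Proposition \ref{upper} and Lemma \ref{fp}, $z(0)$ has law $\zeta$. It is independent of $e$, because $z_i(0)$ is monotone in $i$ and the marks are periodic.

We compute the limits in \eqref{drift}, writing $E'$ for expectation under $Q'$. Approximating $v_N$ by a fixed $\psi$ through \eqref{diag} gives $\frac1N\sum_i\int h_iv_N(t,x_i)\,dt\to E'\int hv\,dt$. The function $(p,q,s)\mapsto pq/s$ is Lipschitz on the cone $|p|,|q|\le cs$. So the strong convergence in Proposition \ref{two} gives
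\[
\frac1N\sum_i\int h_i\hat\xi_i\,dt=\iint\frac{\rho^N_h\rho^N_\xi}{\rho^N_1}\longrightarrow\iint\bar h\,\bar\xi\,\rho .
\]
By the same proposition, the last sum in \eqref{drift} tends to $E'\int h\,\ell\rho\,(\xi-\bar\xi)\,dt$. Altogether
\[
E'\int h\,dz=E'\int h\,\bigl(v+a(\xi-\bar\xi)\bigr)\,dt .
\]
Together with Theorem \ref{tight}(3), this shows that $Q'\in\mathscr S(\xi)$. Hence $R_N\in\mathscr O$ eventually.

It remains to bound $S_N$. The cross term $\frac1N\sum_i\int v_N(t,x_i)(\xi_i-\hat\xi_i)\,dt$ tends to $0$ by \eqref{diag} and \eqref{cancel}. By Jensen's inequality,
\[
\frac1N\sum_i\int(\xi_i-\hat\xi_i)^2dt\le\frac1N\sum_i\int\xi_i^2dt-\iint\frac{(\rho^N_\xi)^2}{\rho^N_1}\longrightarrow E'\int(\xi-\bar\xi)^2dt .
\]
The collision part of $S_N/N$ tends to $\frac12E'\int\ell\rho\,(\xi-\bar\xi)^2dt$. So $\limsup S_N/N$ is at most the cost of $Q'$, and the event in \eqref{goal} eventually occurs. This is a contradiction.
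\end{proof}

\subsubsection{Approximation Procedure}
Let $\hat Q$ be the law on $\Omega$ of the process $z$ of $Q$, together with an independent mark which is $0$ with probability $\delta$. Write $E$ for its expectation. It has drift $v+a\xi^*$, where $\xi^*=(\beta-v)/a$ satisfies
\[
E[\xi^*_t\mid x(t)\bmod1]=0,\qquad\mathscr I(Q)=\frac12\iint v^2\rho+\frac12E\int a(\xi^*)^2dt .
\]

\begin{prop}\label{approx}
For every $\eta>0$ there is an elementary $\xi$ such that every $Q'\in\mathscr S(\xi)$ has cost at most $\mathscr I(Q)+\eta$ and satisfies $\sup_B|Q'(B)-\hat Q(B)|\le\delta+\eta$.
\end{prop}

Gronwall arguments for relative entropy are a known tool for nonlinear diffusions with bounded drift; see \cite{L}, and \cite{Ar} for drifts containing conditional expectations. Here $\xi^*$ is unbounded, and the Gronwall constant is too large to absorb the error made by truncating it. We therefore cancel that error exactly.

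\begin{proof}
\emph{Step 1: a bounded control.} Let $\xi^R$ be $\xi^*$ truncated to $[-R,R]$. Let $Z$ be the stochastic exponential, under $\hat Q$, of the integral of $\xi^R-\xi^*$ against the martingale part of $z$. Put $\tau=0$ if $e=0$, and otherwise
\[
\tau=\inf\{t:Z_t\ge1+\delta\},\qquad\inf\emptyset=\infty .
\]
We fix a version of $\tau$ which is an $(\mathscr F_t)$-stopping time on all of $\Omega$. The probability $Q^\circ=Z_{\tau\wedge T}\hat Q$ has drift $v+a\xi^R$ up to $\tau$ and $v+a\xi^*$ afterwards. Define functions on $[0,T]\times\T$ by
\[
\alpha=E[Z_t\one_{t<\tau}\mid x(t)\bmod1],\qquad
\gamma=\frac{E[Z_t\xi^R_t\one_{t<\tau}\mid x(t)\bmod1]}{1-\alpha}.
\]
Since $Z_t\one_{t<\tau}\le(1+\delta)\one_{e=1}$, we have $\alpha\le1-\delta^2$. Hence $\gamma$ is bounded, and so is the predictable process
\[
\xi^\circ_t=\xi^R_t\one_{t\le\tau}-\gamma(t,x(t))\one_{t>\tau}.
\]
The particles with $t>\tau$ form the reserve: they balance the mean drift of the others.

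As $R\to\infty$, $E\int a(\xi^R-\xi^*)^2dt\to0$, so $Z\to1$ uniformly in probability. By dominated convergence, $Z_t\xi^R_t\one_{t<\tau}\to\xi_t^*\one_{e=1}$ in $L^2(a\,dt\,d\hat Q)$. The limit has conditional mean zero, so $\iint a\gamma^2\rho\to0$. Also $E|1-Z_T\one_{\tau>T}|\to\delta$. Fix $R$ so large that
\begin{equation}\label{Rchoice}
\iint a\gamma^2\rho\le\eta,\qquad E|1-Z_T\one_{\tau>T}|\le\delta+\eta/2 .
\end{equation}

\emph{Step 2: an elementary control.} Take uniformly bounded elementary processes $\xi$ converging to $\xi^\circ$ in $dt\otimes P^0$-measure. Below, $o(1)$ refers to this limit and is uniform over $Q'\in\mathscr S(\xi)$, and bars are taken under $Q'$.

By Lemma \ref{girs}, $H(Q'|P^0)$ is bounded uniformly. The variable $\int_0^T\|a(t,\cdot)\|_\infty(\xi-\xi^\circ)^2dt$ is bounded and tends to $0$ in $P^0$-probability. By the entropy inequality,
\begin{equation}\label{close}
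E'\int_0^Ta(\xi-\xi^\circ)^2dt=o(1).
\end{equation}

\emph{Step 3: stability up to $\tau$.} Let $H_t$ be the entropy of $Q'$ relative to $Q^\circ$ on $\mathscr F_{t\wedge\tau}$. Centering decreases conditional second moments, so Lemma \ref{girs} and \eqref{close} give
\begin{equation}\label{Ht}
H_t=\frac12E'\int_0^{t\wedge\tau}a(\xi-\bar\xi-\xi^\circ)^2ds\le o(1)+\int_0^t\|a(s,\cdot)\|_\infty\int_\T\bigl(\overline{\xi^\circ}\bigr)^2\rho\,dx\,ds .
\end{equation}
Let $\psi$ be bounded on $\T$, and put $U=(\xi^R_t+\gamma(t,x(t)))\psi(x(t))\one_{t<\tau}$. This variable is $\mathscr F_{t\wedge\tau}$-measurable. By the definition of $\gamma$, $E^{Q^\circ}U=\int\gamma\psi\rho$. Since $x(t)$ has density $\rho$ under $Q'$, we get for almost every $t$
\[
\int_\T\overline{\xi^\circ}\,\psi\rho\,dx=E'U-E^{Q^\circ}U .
\]
Let $p',p^\circ$ be densities of the two laws on $\mathscr F_{t\wedge\tau}$ with respect to a common measure. Write $p'-p^\circ=(\sqrt{p'}-\sqrt{p^\circ})(\sqrt{p'}+\sqrt{p^\circ})$, and recall that $\int(\sqrt{p'}-\sqrt{p^\circ})^2\le H_t$. With $b=R+\|\gamma\|_\infty$, and since $\alpha\le1$,
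\[
\bigl|E'U-E^{Q^\circ}U\bigr|^2\le2H_t\bigl(E'U^2+E^{Q^\circ}U^2\bigr)\le4b^2H_t\int_\T\psi^2\rho .
\]
Thus $\int(\overline{\xi^\circ})^2\rho\le4b^2H_t$. As $\|a(s,\cdot)\|_\infty$ is integrable, \eqref{Ht} and Gronwall's lemma give $H_T=o(1)$. By Pinsker's inequality, $Q'$ and $Q^\circ$ are within $o(1)$ in total variation on $\mathscr F_{\tau\wedge T}$.

\emph{Step 4: conclusion.} For every event $B$, by \eqref{Rchoice},
\[
Q'(B)\ge Q^\circ(B,\tau>T)-o(1)\ge\hat Q(B)-\delta-\eta/2-o(1).
\]
This is the total variation bound. For the cost, use \eqref{close} and then Step 3:
\begin{align*}
E'\int a(\xi-\bar\xi)^2dt&\le E'\int a(\xi^\circ)^2dt+o(1)\\
&=\iint a\gamma^2\rho+E'\int_0^{\tau\wedge T}a\bigl((\xi^R)^2-\gamma^2\bigr)dt+o(1)\\
&\le\eta+E\int_0^TZ_t\one_{t<\tau}\,a(\xi^R)^2dt+o(1)\\
&\le\eta+E\int a(\xi^*)^2dt+o(1).
\end{align*}
The last inequality uses $(1+\delta)(1-\delta)\le1$ and the independence of the mark.
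\end{proof}

\subsubsection{Proof of Lower Bound}
Let $\mathscr O$ be an open neighborhood of $Q$. For small $\delta$ and $\eta$ it contains every law within total variation distance $\delta+\eta$ of $Q$. Propositions \ref{approx} and \ref{limit} give
\[
\liminf_N\frac1N\log\PP_N(R_N\in\mathscr O)\ge-\mathscr I(Q)-\eta .
\]
Letting $\eta\to0$ proves the lower bound.

\section{Single-File Regime and Random Initial Conditions}

\subsection{Single-File Regime}

Let $\lambda=0$, so that $\ell_N\to\infty$. We define tameness by \eqref{free}, \eqref{Alevel} and the instances of \eqref{stratineq} used below. Lemma \ref{unl} remains valid, and $\rho\in L^2$ by Lemma \ref{energy} applied with $\ell=1$.

\begin{lem}\label{flat}
Let $\Pi$ and $F$ be as in Lemma \ref{unl}. For almost every $u$ there is no $t\in[0,T]$ such that $F(t,\cdot)$ equals $u$ on a nontrivial interval.
\end{lem}

\begin{proof}
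Fix $\theta=1/n$ and divide $[0,T]$ into intervals $[t_l,t_{l+1}]$ of length $\delta$. Let $O_l$ be the oscillation of $Y$ on the $l$th interval, and put $\pi_l=E^\Pi[(1+O_l)\one_{O_l\ge\theta}]$.

Suppose that $F(t,\cdot)=u$ on an interval of length $3\theta$, with $t\in[t_l,t_{l+1}]$. Some $y\in\theta\Z$ in that interval is at distance at least $\theta$ from its ends. Then almost surely $\lfloor y-Y(t)\rfloor=\lfloor y-Y(t_l)\rfloor$ unless $O_l\ge\theta$. Therefore $|u-F(t_l,y)|\le\pi_l$. Modulo $1$, the set of such $u$ has outer measure at most $2n\sum_l\pi_l$.

Under $\Pi$, $Y=W+\int b\,dt$ with $W$ a Brownian motion and $E^\Pi\int b^2dt<\infty$. Let $O_l^W$ be the oscillation of $W$ on the $l$th interval. Then
\[
(1+O_l)\one_{O_l\ge\theta}\le c_\theta\Bigl((O_l^W)^4+\delta\int_{t_l}^{t_{l+1}}b^2dt\Bigr).
\]
So $\sum_l\pi_l=O(\delta)$. Let $\delta\to0$, and take the union over $n$.
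\end{proof}

For $u$ as in the lemma, let $X(t,u)$ be the unique $x$ with $F(t,x-)\le u\le F(t,x)$. By Lemma \ref{unl}(2), $X_{k_N}(t_N)\to X(t,u)$ whenever $t_N\to t$ and $k_N/N\to u$. In particular $X(\cdot,u)$ is continuous.

\begin{prop}\label{single}
Along a $C$-tame sequence as in Lemma \ref{unl}, $R_N$ converges to the law $Q$ of $X(\cdot,U)\bmod1$, where $U$ is uniform on $(0,1)$. Moreover $Q_0=\mu$ and $\mathscr I(Q)\le C$.
\end{prop}

\begin{proof}
Let $\tau_i$ be the first time at which $|z_i-z_i(0)|\ge\theta\ell_N$. Apply Lemma \ref{strat} with $\mathscr H_i=\{0,\pm(s/\ell_N)\one_{(0,\tau_i\wedge T]}\}$. This gives
\[
s\theta\,\frac{\#\{i:\tau_i\le T\}}N\le C+\log3+2s^2\Bigl(\frac T{\ell_N^2}+\frac{A(T)}{\ell_N}\Bigr).
\]
Let $N\to\infty$ and then $s\to\infty$. We find that $\tau_i\le T$ for only $o(N)$ particles.

Since $|X_k-k/N-m^N|\le2$, we have $z_i=(1+\ell_N)\sigma_i/N+O(1)$ uniformly in $i$ and $t$. As $\theta$ is arbitrary, $\sup_t|\sigma_{\lceil Nu\rceil}(t)/N-u|\to0$ in measure, as a function of $u\in(0,1)$. Hence $\sup_t|x_{\lceil Nu\rceil}(t)-X(t,u)|\to0$ in measure, and $R_N\to Q$.

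The law $Q$ has marginals $\mu_t$, and its lifted paths are uniformly bounded. Its mean is $\lim\frac1N\sum_{k=1}^NX_k(t)=m(t)$. So $Q$ is regular, its function \eqref{F} is $F$, and $F(t,X(t,U))=U$ for $t>0$. Lemma \ref{unl}(3) now gives $\mathscr I(Q)\le C$.
\end{proof}

The upper bound follows as in Section 4.2. For the lower bound, let $\mathscr I(Q)<\infty$ and $Q_0=\mu$, and use the perturbed process of Section 4.3 with $\xi=0$. The exchange rates are then unchanged. The statements \eqref{diag} and \eqref{tameP} remain valid, and $S_N/N\le\mathscr I(Q)+o(1)$ in probability.

Any tame sequence satisfying \eqref{diag} has the function $F$ of $Q$ as its limit. By Proposition \ref{single}, $R_N$ converges along it to the law of $X(\cdot,U)$. This law is $Q$. Indeed, under $Q$ the constant $F(t,x(t))$ is uniform modulo $1$, and it lies in $[0,1]$, as one sees by letting $t\to0$. By Lemma \ref{flat} it determines $x(\cdot)$. Thus \eqref{goal} holds with $c_*=\mathscr I(Q)$ for every neighborhood $\mathscr O$ of $Q$, and the lower bound follows.

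\subsection{Random Initial Conditions}\label{sec:random}

Let $\lambda\in[0,\infty]$. We first show that $\{\mathscr I\le C\}$ is compact, with no restriction on the initial marginal. This also completes the proof of Theorem \ref{main}.

Let $\mathscr I(Q^n)\le C$. Passing to a subsequence, assume $Q^n_0\to\mu$. By the lower bound there are integers $N_n\uparrow\infty$, and initial configurations of $N_n$ particles whose empirical measures are within $1/n$ of $Q_0^n$, such that
\[
\PP_{N_n}\bigl(\operatorname{dist}(R_{N_n},Q^n)<1/n\bigr)\ge e^{-N_n(C+1/n)} .
\]
Complete these to a sequence of initial configurations converging to $\mu$. For any $C'>C$, by \eqref{good}, the event above meets $\mathbf G_{N_n}(C')$ for large $n$. By Proposition \ref{upper} or \ref{single}, a subsequence of $Q^n$ converges to some $Q$ with $\mathscr I(Q)\le C'$. Applying the same argument to this subsequence, with $C'\downarrow C$, gives $\mathscr I(Q)\le C$.

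\begin{proof}[Proof of Theorem \ref{iff}]
Necessity follows from the contraction principle, since $Q\mapsto Q_0$ is continuous.

Conversely, suppose that $\mu^N(0)$ satisfies the LDP with rate function $I_{init}$. Let $\Psi$ be bounded and continuous on $\mathscr M_1(C([0,T],\T))$. For an empirical measure $\nu$ of $N$ points, and for $\mu\in\mathscr M_1(\T)$, put
\[
\Phi_N(\nu)=\frac1N\log\mathbb E\bigl[e^{N\Psi(R_N)}\,\big|\,\mu^N(0)=\nu\bigr],\qquad
\Phi(\mu)=\sup_{Q:\,Q_0=\mu}\bigl(\Psi(Q)-\mathscr I(Q)\bigr).
\]
By Theorem \ref{main} and Varadhan's lemma, $\Phi_N(\nu_N)\to\Phi(\mu)$ whenever $\nu_N\to\mu$. Since $\mathscr M_1(\T)$ is compact, a diagonal argument shows that $\Phi$ is continuous and that $\sup_\nu|\Phi_N(\nu)-\Phi(\nu)|\to0$. Varadhan's lemma for $\mu^N(0)$ now gives
\[
\lim_N\frac1N\log\mathbb E\,e^{N\Psi(R_N)}=\sup_Q\bigl(\Psi(Q)-\mathscr I(Q)-I_{init}(Q_0)\bigr).
\]
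The function $\mathscr I(Q)+I_{init}(Q_0)$ has compact level sets. A Laplace principle with such a rate function implies the LDP \cite[Theorem 1.2.3]{DE}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Arnese, Regularity and propagation of chaos for conditional McKean--Vlasov equations, arXiv:2507.22222.

\bibitem{CRW} F. Casini, F. Redig and H. van Wiechen, A large deviation principle for the multispecies stirring process, arXiv:2410.20857.

\bibitem{DG} D. A. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, \emph{Stochastics} 20 (1987), 247--308.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.

\bibitem{GNP} N. Gavish, P. Nyquist and M. Peletier, Large deviations and gradient flows for the Brownian one-dimensional hard-rod system, arXiv:1909.02054.

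\bibitem{G1} I. Grigorescu, Self-diffusion for Brownian motions with local interaction, \emph{Ann. Probab.} 27 (1999), 1208--1267.

\bibitem{G2} I. Grigorescu, Uniqueness of the tagged particle process in a system with local interactions, \emph{Ann. Probab.} 27 (1999), 1268--1282.

\bibitem{JLR} B. Jourdain, T. Leli\`evre and R. Roux, Existence, uniqueness and convergence of a particle approximation for the adaptive biasing force process, \emph{ESAIM Math. Model. Numer. Anal.} 44 (2010), 831--865.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KoV} M. Kotowski and B. Vir\'ag, Large deviations for the interchange process on the interval and incompressible flows, arXiv:2110.12203.

\bibitem{L} D. Lacker, On a strong form of propagation of chaos for McKean--Vlasov equations, \emph{Electron. Commun. Probab.} 23 (2018), no. 45.

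\bibitem{LM} D. L\'epingle and J. M\'emin, Sur l'int\'egrabilit\'e uniforme des martingales exponentielles, \emph{Z. Wahrsch. Verw. Gebiete} 42 (1978), 175--203.

\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{QRV} J. Quastel, F. Rezakhanlou and S. R. S. Varadhan, Large deviations for the symmetric simple exclusion process in dimensions $d\ge3$, \emph{Probab. Theory Related Fields} 113 (1999), 1--84.

\bibitem{R} F. Rezakhanlou, Propagation of chaos for symmetric simple exclusions, \emph{Comm. Pure Appl. Math.} 47 (1994), 943--957.

\bibitem{S} I. Seo, Large-deviation principle for interacting Brownian motions, \emph{Comm. Pure Appl. Math.} 70 (2017), 203--288; arXiv:1503.02035.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

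\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}

\end{document}
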